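\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[text={15cm,23cm},centering]{geometry}
\setenumerate{leftmargin=*,itemsep=3pt,label=\textup{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\VOA}[1]{\mathsf{#1}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\so}{\alg{so}}
\newcommand{\fp}{\alg{p}}
\newcommand{\fq}{\alg{q}}
\newcommand{\fk}{\alg{k}}
\newcommand{\fl}{\alg{l}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Vir}{\VOA{Vir}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

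\title{Commutant Pairs for Irrational Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\VOA{V}$ be the affine vertex operator algebra of $\so_n$ at generic level. Halpern and Obers attached a conformal vector of $\VOA{V}$ to every graph on $n$ vertices, and almost none of these vectors arise from affine subalgebras. We determine the corresponding coset vertex operator algebras for all graphs. Each is a tensor product of Goddard--Kent--Olive cosets and Virasoro algebras, indexed by the Gallai decomposition of the graph. For prime graphs, hence for almost all graphs, this gives two Virasoro algebras that are each other's commutants in $\VOA{V}$, although the rank of $\VOA{V}$ is arbitrarily large. It follows that Schur--Weyl duality, $C_1$-cofiniteness of coset modules and additivity of the effective central charge all fail for general commutant pairs. At large integer level, the cosets are determined up to any prescribed conformal weight.
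\end{abstract}

\maketitle

\section{Introduction}

Let $\VOA{V}$ be a simple vertex operator algebra. Two subalgebras $\VOA{A},\VOA{B}\subseteq\VOA{V}$ form a \emph{commutant pair} if $\VOA{A}=\Com(\VOA{B},\VOA{V})$ and $\VOA{B}=\Com(\VOA{A},\VOA{V})$. In most of the pairs that have been analysed, one member is known in advance to have a good representation theory: it is a Heisenberg algebra, an affine algebra or a rational one. The other member is then studied through this representation theory. Here we compute both members for a large family of pairs in which no such starting point is available.

We first recall what is expected of commutant pairs and where our family comes from.

\subsection{From Schur--Weyl duality to irrational cosets}

Dong, Li and Mason \cite{DLM} proved a Schur--Weyl duality between a compact automorphism group and its orbifold. Creutzig, Kanade, Linshaw and Ridout \cite{CKLR} asked whether commutant pairs obey a similar duality, and established one for Heisenberg cosets under tensor-categorical hypotheses. They singled out the $C_1$-cofiniteness of the coset modules as the property that should make these hypotheses hold. Further positive results are due to Lin \cite{Lin} for rational pairs and to McRae \cite{Mc} under rigidity and semisimplicity assumptions. For affine cosets at generic level, Creutzig and Linshaw \cite{CL} reduced the description of the coset to classical invariant theory.

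There is, however, a much larger supply of commutant pairs. Any decomposition $\omega=\omega'+\omega''$ of the conformal vector into commuting Virasoro vectors yields the pair $\Com(\omega'')$, $\Com(\omega')$. For an affine vertex algebra, the decompositions that are quadratic in the currents are the solutions of the \emph{Virasoro master equation} of Halpern and Kiritsis \cite{HK} and of Morozov, Perelomov, Rosly, Shifman and Turbiner \cite{MPRST}. The Sugawara and Goddard--Kent--Olive (GKO) vectors \cite{GKO} are special solutions. Many of the others have irrational central charges even at integer level, and their study is known as irrational conformal field theory \cite{HKOC}. To our knowledge, the commutants of these other solutions, that is their full chiral algebras, have not been determined.

\subsection{Conformal vectors from graphs}

A basic family of solutions is due to Halpern and Obers \cite{HO}. The currents of $\so_n$ are labelled by the pairs of elements of an $n$-element set. A graph $G$ on this set therefore selects some of the currents, and there is a Virasoro vector $\omega_G\in\VOA{V}^k(\so_n)$ that tends, as $k\to\infty$, to the conformal vector of the corresponding free bosons. If $\Gb$ is the complementary graph, then $\omega_G+\omega_{\Gb}$ is the Sugawara vector. Halpern and Obers also identified the graphs that give iterated GKO constructions, and observed that almost all graphs give something else. Our subject is the commutant pair
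\[
\VOA{C}_G=\Com\bigl(\omega_{\Gb},\VOA{V}^k(\so_n)\bigr),\qquad
\VOA{C}_{\Gb}=\Com\bigl(\omega_{G},\VOA{V}^k(\so_n)\bigr).
\]

\subsection{Results}

Unless otherwise stated, the level $k$ is \emph{generic}, meaning transcendental and of sufficiently large absolute value.

\subsubsection{The commutants}

Gallai \cite{Ga} showed that every graph has a canonical recursive decomposition, which we recall in Section~\ref{sec:gallai}. Its nodes are sets $N$ of vertices. Each node is partitioned into parts $N_1,\dots,N_r$ and is of parallel, series or prime type. Our main result (Theorem~\ref{thm:main}) is that, for every graph $G$,
\begin{equation}\label{eq:intro}
\VOA{C}_G=\bigotimes_{N\text{ series}}\Com\Bigl(\bigotimes_i\VOA{V}^k(\so(N_i)),\VOA{V}^k(\so(N))\Bigr)\otimes\bigotimes_{N\text{ prime}}\Vir_{c_N},
\end{equation}
where $\Vir_c$ is the universal Virasoro vertex operator algebra. Thus the solutions that are not of GKO type contribute Virasoro fields and nothing else.

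The proof compares characters. The free field limit used in \cite{CL} is too coarse for this, so we pass to a Poisson limit. There, the elements of the commutant become integrals of a nonlinear hyperbolic system. We study these through the characteristic Lie algebra of the system, a tool taken from the theory of Darboux integrability \cite{LSS}. The main point is that a single induced path on four vertices produces enough of this Lie algebra to rule out, on an entire prime node, every integral not generated by the stress tensor.

\subsubsection{Virasoro pairs}

Both $\VOA{C}_G$ and $\VOA{C}_{\Gb}$ are Virasoro algebras if and only if $G$ is a prime graph, and almost all graphs are prime (Corollary~\ref{cor:prime}). So $\VOA{V}^k(\so_n)$ contains commutant pairs of two Virasoro algebras for every $n\ge4$.

\subsubsection{Schur--Weyl duality and $C_1$-cofiniteness}

For a prime graph and positive $k$, each current generates a tensor product of two simple Verma modules, and these Verma modules are not $C_1$-cofinite. If the graph has a non-trivial automorphism, then some of these tensor products occur more than once (Theorem~\ref{thm:SW}). The conclusions of \cite{CKLR} therefore do not extend to arbitrary commutant pairs, even when all three algebras are simple, self-contragredient and freely generated by finitely many fields.

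\subsubsection{Effective central charges}

The effective central charges of $\VOA{C}_G$ and $\VOA{C}_{\Gb}$ add up to that of $\VOA{V}^k(\so_n)$ if and only if $G$ has no prime node (Corollary~\ref{cor:growth}). For prime graphs they add up to $2$ instead of $\binom n2$.

\subsection{Outlook: integer level}

We do not obtain \eqref{eq:intro} for the simple algebras $\VOA{L}_k(\so_n)$ at positive integer level. What we prove there is that the coset has the character predicted by \eqref{eq:intro} up to any prescribed weight, once $k$ is large enough (Corollary~\ref{cor:integer}). New fields whose weights tend to infinity with $k$ are not excluded. Nor do we settle whether arbitrary unitary cosets are strongly finitely generated; for the corresponding result on finite orbifolds, see \cite{Ri}.

\subsection{Organization}

Section~\ref{sec:background} reviews the vectors $\omega_G$ and the graph theory that we need. In Section~\ref{sec:classical}, the commutant is bounded by an algebra of classical integrals, and in Section~\ref{sec:sym} these integrals are bounded in turn. Section~\ref{sec:main} proves the main theorem. Consequences and examples follow in Section~\ref{sec:properties}. The appendix recalls the character of a GKO coset.

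\section{Background}\label{sec:background}

The material in this section is known. We include short derivations in order to fix normalisations.

\subsection{Conventions}

Let $M$ be a set with $n\ge2$ elements. The Lie algebra $\so(M)$ has a basis of matrices $E_{ij}=e_{ij}-e_{ji}$. We order $M$ and write $E_a=E_{ij}$ for a pair $a=\{i,j\}$ with $i<j$. With the form $(x,y)=\frac12\tr(xy)$, we have
\[
(E_a,E_b)=-\delta_{ab},\qquad [E_{ij},E_{jl}]=E_{il}\quad(i,j,l\text{ distinct}),
\]
and $E_a$ commutes with $E_b$ if $a$ and $b$ are disjoint. Let $\VOA{V}(M)=\VOA{V}^k(\so(M))$ be the universal affine vertex algebra, with
\[
[x(m),y(l)]=[x,y](m+l)+mk\,(x,y)\,\delta_{m+l,0}.
\]
For $S\subseteq M$, we regard $\VOA{V}(S)$ as a subalgebra of $\VOA{V}=\VOA{V}(M)$; it is $\CC\vac$ if $|S|=1$. Characters are $\ch\VOA{U}=\sum_m\dim\VOA{U}_m\,q^m$.

The group $\Gamma=\{\pm1\}^M$ of diagonal orthogonal matrices acts on $\VOA{V}$. We identify its characters with the subsets of $M$, multiplied by symmetric difference $\triangle$, and call them \emph{$\Gamma$-degrees}. The current $E_a$ has $\Gamma$-degree $a$.

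We use the following facts \cite[Thms.~5.1 and 5.2]{FZ}. Let $\omega$ be the conformal vector of $\VOA{V}$ and let $e$ be a Virasoro vector with $L_1e=0$. Then $\omega-e$ is a Virasoro vector commuting with $e$. The commutant $\Com(e)$ equals $\ker e_{(0)}$, it has conformal vector $\omega-e$, and its own commutant is $\Com(\omega-e)$.

\subsection{The master equation}\label{sec:master}

The algebra $\VOA{V}^\Gamma$ has no states of weight one. Its weight two space has the basis
\[
x_a=-\frac1{2k}E_a(-1)^2\vac ,
\]
and $x\cdot y=x_{(1)}y$ is a commutative product on this space. We call $e\in\VOA{V}^\Gamma_2$ an \emph{idempotent} if $e\cdot e=2e$. The idempotents are precisely the Virasoro vectors of $\VOA{V}^\Gamma$, including $0$ \cite{Mi}.

Put $t=1/k$. From $(x_a)_{(1)}=-\frac t2\bigl(E_a(0)^2+2\sum_{m>0}E_a(-m)E_a(m)\bigr)$, one finds
\[
x_a\cdot x_a=2x_a,\qquad x_{ij}\cdot x_{jl}=t\,(x_{ij}+x_{jl}-x_{il}),\qquad x_a\cdot x_b=0\quad(a\cap b=\emptyset).
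\]
Hence $\sum_a\lambda_ax_a$ is an idempotent if and only if
\begin{equation}\label{eq:master}
\lambda_{ij}(1-\lambda_{ij})=t\sum_{l\ne i,j}\bigl(\lambda_{ij}\lambda_{il}+\lambda_{ij}\lambda_{jl}-\lambda_{il}\lambda_{jl}\bigr)
\end{equation}
for all pairs $\{i,j\}$. Its central charge is then $\sum_a\lambda_a$. The Sugawara vector of $\VOA{V}(S)$ is
\[
\sigma(S)=\frac1{1+(|S|-2)t}\sum_{a\subseteq S}x_a .
\]

We identify a graph $G$ on $M$ with its set of edges.

\begin{prop}[\cite{HO}]\label{prop:HO}
For each graph $G$ on $M$, there is a unique idempotent $\omega_G=\sum_a\lambda_a^Gx_a$ with coefficients in $\CC[[t]]$ whose constant term is $\sum_{a\in G}x_a$. The series $\lambda^G_a$ converge near $t=0$ and are algebraic over $\QQ(t)$. For large $|k|$, the $\omega_G$ are all the Virasoro vectors of $\VOA{V}^\Gamma$. Moreover, $\omega_G+\omega_{\Gb}=\sigma(M)$.
\end{prop}
\begin{proof}
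At $t=0$, the solutions of \eqref{eq:master} are the indicator functions of graphs, and the Jacobian at each of them is diagonal with entries $\pm1$. The implicit function theorem gives the first two assertions. For small $t$, we obtain $2^{\binom n2}$ isolated solutions of $\binom n2$ quadratic equations, so there are no others by B\'ezout's inequality. The last assertion follows from uniqueness.
\end{proof}

We call $k$ \emph{generic} if it is transcendental and $|k|$ exceeds a suitable bound depending only on $n$. A non-zero convergent series that is algebraic over $\QQ(t)$ cannot vanish at a transcendental point. Hence a matrix with entries in $\QQ(t)[\lambda_a^G]$ has the same rank at generic $k$ as it has over $\CC((t))$.

\subsection{The Gallai decomposition}\label{sec:gallai}

A set $S\subseteq M$ is \emph{autonomous} in $G$ if every vertex outside $S$ is adjacent either to all of $S$ or to none of it. A graph is \emph{prime} if it has at least four vertices and its only non-empty autonomous sets are $M$ and the singletons. Two edges $il$ and $jl$ are \emph{linked} if $ij$ is not an edge. The classes of the equivalence relation generated by linking are the \emph{edge classes}.

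\begin{thm}[\cite{Ga,Se}]\label{thm:gallai}
Let $G$ be a graph on $M$, with $|M|\ge2$. Exactly one of the following holds, and in each case $M$ is partitioned into autonomous sets, called its parts.
\begin{enumerate}
\item \textup{(Parallel.)} $G$ is disconnected. The parts are its components.
\item \textup{(Series.)} $\Gb$ is disconnected. The parts are the components of $\Gb$.
\item \textup{(Prime.)} Both $G$ and $\Gb$ are connected. The parts are the maximal proper autonomous sets. The edges joining distinct parts form a single edge class, and $G$ contains an induced path on four vertices lying in distinct parts.
\end{enumerate}
\end{thm}

Apply this theorem to $G$, then to the graph induced on each part with at least two vertices, and so on. The sets to which it is applied are the \emph{nodes} of $G$. They are autonomous in $G$, and any two are nested or disjoint. The graph $\Gb$ has the same nodes, with the series and parallel types exchanged. A graph is prime precisely when $M$ is its only node and has prime type.

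Every pair $a$ \emph{belongs} to a unique node, namely the node that contains the two elements of $a$ in distinct parts. We write $G_N$ and $\Gb_N$ for the sets of edges and non-edges of $G$ that belong to $N$. For a node $N$ with parts $N_i$, put
\[
\fl_N=\bigoplus_i\so(N_i),\qquad \VOA{D}_N=\Com\Bigl(\bigotimes_i\VOA{V}(N_i),\VOA{V}(N)\Bigr),\qquad \fq_N=\operatorname{span}\{E_a: a\in G_N\}.
\]
For a parallel node, $\fq_N=0$. For a series node, $\fq_N$ is the orthogonal complement $\fl_N^\perp$ of $\fl_N$ in $\so(N)$.

Given a vector space $Q$, let $\mathcal P(Q)$ denote the algebra of polynomials in the components of vectors $v_0,v_1,\ldots\in Q$, where $v_m$ has weight $m+1$. The following standard fact is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:GKO}
For generic $k$, the map $\VOA{D}_N\otimes\bigotimes_i\VOA{V}(N_i)\to\VOA{V}(N)$ is injective and $\ch\VOA{D}_N=\ch\mathcal P(\fl_N^\perp)^{\fl_N}$.
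\end{lemma}

\section{The classical limit}\label{sec:classical}

Fix a graph $G$. Let $\fq=\bigoplus_N\fq_N$ be the span of the $E_a$ with $a\in G$, and let $\fp$ be the span of those with $a\in\Gb$. Subscripts $\fp$ and $\fq$ denote the projections for the orthogonal decomposition $\so(M)=\fp\oplus\fq$. In this section, we bound $\VOA{C}_G=\ker(\omega_{\Gb})_{(0)}$ by a subalgebra of $\mathcal P(\fq)$.

\subsection{A hyperbolic system}

Work over $\CC((t))$ and put $J^a(m)=tE_a(m)$. If $[E_a,E_b]=\sum_cf_{abc}E_c$, then $f_{abc}$ is totally antisymmetric and
\[
[J^a(m),J^b(l)]=t\Bigl(\sum_cf_{abc}J^c(m+l)-m\,\delta_{ab}\delta_{m+l,0}\Bigr).
\]
Let $\Lambda$ be the $\CC[[t]]$-span of the monomials in the $J^a(-m)$, $m\geq1$, applied to $\vac$. It is a vertex subalgebra, and $\Lambda/t\Lambda$ is the differential polynomial algebra in the variables $J^a$. The modes $J^a(m)$ with $m\ge0$ map $\Lambda$ into $t\Lambda$. Therefore
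\[
(\omega_{\Gb})_{(0)}=-\frac1t\sum_a\lambda_a^{\Gb}\sum_{m\ge0}J^a(-m-1)J^a(m)
\]
preserves $\Lambda$. It induces a derivation $D$ of $\Lambda/t\Lambda$ that commutes with $\partial$. The rank of a matrix cannot increase on setting $t=0$, so
\begin{equation}\label{eq:bound1}
\ch\VOA{C}_G\le\ch\ker D
\end{equation}
for generic $k$. Inequalities of characters are meant coefficientwise.

Let $\theta$ be the indicator function of $\Gb$. On the generators, we have
\[
DJ^b=\theta_b\,\partial J^b-\sum_{a,c}\theta_af_{abc}J^aJ^c .
\]
Put $u=\sum_{a\in\Gb}J^aE_a$ and $v=\sum_{a\in G}J^aE_a$. The last formula then reads $D(u+v)=\partial u+[u,v]$. With $\overline D=\partial-D$, this becomes the hyperbolic system
\begin{equation}\label{eq:system}
Dv=[u,v]_\fq,\qquad \overline Du=[v,u]_\fp .
\end{equation}

The vectors $u_m=D^mu$ and $v_m=\overline D{}^mv$ have weight $m+1$, and their linear parts are $\partial^mu$ and $\partial^mv$. Their components are thus free generators of $\Lambda/t\Lambda$, and those of the $v_m$ generate a copy of $\mathcal P(\fq)$. Write $v(z)=\sum_mv_mz^m/m!$. For $a\in\Gb$, let $U_a(z)$ be the $\fp$-valued formal solution of
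\[
U_a'(z)=[v(z),U_a(z)]_\fp,\qquad U_a(0)=E_a,
\]
and define a derivation $X_a$ of $\mathcal P(\fq)$ by
\begin{equation}\label{eq:X}
X_av(z)=[U_a(z),v(z)]_\fq .
\end{equation}

\begin{lemma}\label{lem:char}
The kernel of $D$ consists of the $I\in\mathcal P(\fq)$ with $X_aI=0$ for all $a\in\Gb$.
\end{lemma}
\begin{proof}
The second equation of \eqref{eq:system} gives $e^{z\overline D}u=\sum_{a\in\Gb}J^aU_a(z)$. Since $D$ and $\overline D$ commute, the first gives
\[
Dv(z)=\sum_{a\in\Gb}J^a\,X_av(z).
\]
In particular, $Dv_m$ involves no $u_l$ with $l>0$. Suppose that $DI=0$ and that $I$ depends on $u_m$, with $m$ maximal. As $Du_m=u_{m+1}$, the coefficients of the components of $u_{m+1}$ in $DI$ are the derivatives of $I$ with respect to the components of $u_m$. These must vanish, a contradiction. Hence $I\in\mathcal P(\fq)$, and for such $I$ we have $DI=\sum_{a\in\Gb}J^aX_aI$.
\end{proof}

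\subsection{Leading terms}

We shall only need the first two terms of $X_a$. Let $\mathcal W=\fq^*\otimes\so(\fq)$ and put $x(z)=\int_0^zv(y)\,dy$. For $B\in\so(\fq)$ and $A\in\mathcal W$, define derivations of $\mathcal P(\fq)$ by
\begin{equation}\label{eq:xiY}
\xi_Bv(z)=Bv(z),\qquad Y_Av(z)=A\bigl(x(z)\bigr)v(z).
\end{equation}
They raise the polynomial degree by $0$ and $1$, respectively. Since $U_a(z)=E_a+[x(z),E_a]_\fp+\cdots$, we have
\[
X_a=\xi_{B_a}+Y_{A_a}+(\text{terms raising the degree by at least }2),
\]
where
\begin{equation}\label{eq:BA}
B_ay=[E_a,y]_\fq,\qquad A_a(x)y=\bigl[[x,E_a]_\fp,y\bigr]_\fq\qquad(x,y\in\fq).
\end{equation}
A direct computation gives
\begin{equation}\label{eq:brackets}
[\xi_B,\xi_{B'}]=-\xi_{[B,B']},\qquad[\xi_B,Y_A]=-Y_{B\cdot A},
\end{equation}
in which $(B\cdot A)(x)=[B,A(x)]-A(Bx)$ is the natural action on $\mathcal W$.

Regard $\mathcal W$ as an abelian Lie algebra and let $\alg{h}\subseteq\so(\fq)\ltimes\mathcal W$ be the subalgebra generated by the pairs $(B_a,A_a)$, $a\in\Gb$. Let $\fk$ be its projection to $\so(\fq)$ and let $\alg{a}=\alg{h}\cap\mathcal W$. Then $\alg{a}$ is a $\fk$-submodule of $\mathcal W$. It is also $\Gamma$-stable, because $(B_a,A_a)$ has $\Gamma$-degree $a$. Define
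\[
\mathcal I=\{F\in\mathcal P(\fq):\ \xi_BF=0\text{ for all }B\in\fk,\ \ Y_AF=0\text{ for all }A\in\alg{a}\}.
\]

Let $I\in\ker D$ and let $I_0$ be its non-zero component of lowest polynomial degree. By Lemma~\ref{lem:char}, the Lie algebra generated by the $X_a$ annihilates $I$. By \eqref{eq:brackets}, it contains for each $(B,A)\in\alg{h}$ an element whose first two terms are $\xi_B+Y_A$. Comparing the terms of lowest degree gives $\xi_BI_0=0$, and also $Y_AI_0=0$ if $B=0$. Thus $I_0\in\mathcal I$. Passing to lowest components preserves the dimension of each weight space of $\ker D$. Together with \eqref{eq:bound1}, this proves the following.

\begin{prop}\label{prop:bound}
For generic $k$, we have $\ch\VOA{C}_G\le\ch\mathcal I$.
\end{prop}

\section{Symmetries of the classical integrals}\label{sec:sym}

We now compute $\fk$ and enough of $\alg{a}$ to bound $\mathcal I$. To lighten the notation, we identify an edge with its basis vector in $\fq$ and identify $\so(\fq)$ with $\bigwedge^2\fq$. If $Q\subseteq\fq$ is spanned by edges, then $\so(Q)$ is embedded in $\so(\fq)$ by letting it act as zero on $Q^\perp$.

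For a non-edge $ij$, the operator $B_{ij}$ sends $E_{il}$ to $\pm E_{jl}$ and $E_{jl}$ to $\mp E_{il}$ whenever $l$ is adjacent to both $i$ and $j$. It annihilates all other edges.

\subsection{The linear terms}

Let $N$ be a prime node. By Theorem~\ref{thm:gallai}, we may choose vertices $1,2,3,4$ in distinct parts of $N$ such that $12,23,34$ are edges and $13,24,14$ are not. Put
\[
f_1=E_{12},\qquad f_2=E_{23},\qquad f_3=E_{34},\qquad Z=\operatorname{span}\{f_1,f_2,f_3\}\subseteq\fq_N .
\]
The operators $B_{13}$, $B_{24}$ and $B_{14}$ preserve $Z$ and $Z^\perp$, and
\begin{equation}\label{eq:onZ}
B_{13}|_Z=\pm f_1\wedge f_2,\qquad B_{24}|_Z=\pm f_2\wedge f_3,\qquad B_{14}|_Z=0 .
\end{equation}

\begin{lemma}\label{lem:so}
If $N$ is a prime node, then $\so(\fq_N)\subseteq\fk$.
\end{lemma}
\begin{proof}
An edge in $Z^\perp$ has at most one endpoint in $\{1,2,3,4\}$. It is therefore annihilated by both $B_{13}B_{24}$ and $B_{24}B_{13}$. By \eqref{eq:onZ}, it follows that $[B_{13},B_{24}]=\pm f_1\wedge f_3$ as an operator on all of $\fq$. Taking brackets with $B_{13}$ and $B_{24}$ gives $\so(Z)\subseteq\fk$.

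Now suppose that $Q\supseteq Z$ is spanned by edges and that $\so(Q)\subseteq\fk$. Let $e\in Q$ and $e'\notin Q$ be linked edges, so that $Be=\pm e'$ for some $B=B_a$. Choose two further edges $f,f'\in Q$. The Lie algebra $\fk$ contains
\[
[B,e\wedge f]=\pm e'\wedge f+e\wedge Bf .
\]
The operator $f\wedge f'$ annihilates $e$ and $e'$, and its image lies in $Q$. Its bracket with the displayed element is thus $\pm e'\wedge f'$ modulo $\so(Q)$. Hence $e'\wedge f'\in\fk$, and so $\so(Q\oplus\CC e')\subseteq\fk$. Since $G_N$ is a single edge class, repeating this step proves the lemma.
\end{proof}

Define $\fk_N\subseteq\so(\fq_N)$ to be $\so(\fq_N)$ for a prime node, the image of $\fl_N$ for a series node and $0$ for a parallel node.

\begin{prop}\label{prop:k}
We have $\fk=\bigoplus_N\fk_N$.
\end{prop}
\begin{proof}
Let $il$ and $jl$ be linked edges, with $il$ belonging to $N$. The vertex $j$ is adjacent to $l$ but not to $i$, so $j\in N$, as $N$ is autonomous. The vertex $i$ is adjacent to $l$ but not to $j$, so $j$ does not lie in the part containing $l$. Thus $jl$ also belongs to $N$. It follows that $B_a$ preserves each $\fq_N$, and vanishes on it unless $a\subseteq N$. If $N$ is a series node containing the non-edge $a$, then $a$ lies within one part and $B_a$ acts on $\fq_N$ as $E_a\in\fl_N$. Consequently,
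\begin{equation}\label{eq:Bsum}
B_a\in\bigoplus_{N\supseteq a}\fk_N,
\end{equation}
which gives one inclusion.

For the other, Lemma~\ref{lem:so} deals with the prime nodes. Let $N$ be a series node and assume inductively that $\fk_{N'}\subseteq\fk$ for all nodes $N'\supsetneq N$. Let $N_i$ be a part of $N$ with at least two vertices. As $\Gb$ is connected on $N_i$, this part is a parallel or prime node, so $\fk_{N_i}\subseteq\fk$. If $a\in\Gb_{N_i}$, then the nodes containing $a$ are $N_i$, $N$ and the $N'\supsetneq N$. By \eqref{eq:Bsum}, the component of $B_a$ in $\fk_N$ lies in $\fk$. This component is the image of $E_a\in\so(N_i)$.

Finally, $\Gb_{N_i}$ is a connected graph on $N_i$: it is obtained from a connected graph on the parts of $N_i$ by replacing each edge with a complete bipartite graph. The corresponding $E_a$ therefore generate $\so(N_i)$, and we conclude that $\fk_N\subseteq\fk$.
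\end{proof}

\subsection{The quadratic terms}

For a prime node, Proposition~\ref{prop:k} still allows all the orthogonal invariants, such as $(v_1,v_1)$. These are removed by $\alg{a}$. We keep the notation $Z$, $f_1,f_2,f_3$.

\begin{prop}\label{prop:hook}
For a prime node, $\alg{a}$ contains the tensor $A$ defined by
\begin{equation}\label{eq:A}
A(f_1)=f_2\wedge f_3,\qquad A(f_2)=-f_3\wedge f_1,\qquad A(f_3)=0,\qquad A(Z^\perp)=0 .
\end{equation}
\end{prop}
\begin{proof}
Identify $\so(Z)$ with $Z$ by $f_2\wedge f_3\mapsto f_1$ and its cyclic permutations. Then $Z^*\otimes\so(Z)$ becomes the space of $3\times3$ matrices. Its spin two summand under $\so(Z)$ is the space $\mathcal S$ of symmetric traceless matrices. As $A=\operatorname{diag}(1,-1,0)$, it suffices to prove that $\mathcal S\subseteq\alg{a}$.

Let $\pi\colon\mathcal W\to Z^*\otimes\so(Z)$ be the projection determined by $\fq=Z\oplus Z^\perp$. It commutes with every element of $\so(\fq)$ that preserves $Z$. From \eqref{eq:BA}, we get
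\[
A_{14}(f_1)=\pm B_{24},\qquad A_{14}(f_2)=0,\qquad A_{14}(f_3)=\pm B_{13}.
\]
By \eqref{eq:onZ}, this gives $\pi(A_{14})=\operatorname{diag}(\pm1,0,\pm1)$. Whatever the signs, this matrix has a non-zero component in $\mathcal S$.

Given $R\in\so(Z)$, Lemma~\ref{lem:so} provides an element $(R,R')\in\alg{h}$. As $B_{14}$ vanishes on $Z$ and preserves $Z^\perp$, it commutes with $R$ and $\pi(B_{14}\cdot R')=0$. Therefore
\[
\bigl[(R,R'),(B_{14},A_{14})\bigr]=\bigl(0,\;R\cdot A_{14}-B_{14}\cdot R'\bigr)
\]
lies in $\alg{a}$ and projects to $R\cdot\pi(A_{14})$. Hence the spin two isotypic component $\alg{a}^{(2)}$ of the $\so(Z)$-module $\alg{a}$ is mapped onto $\mathcal S$ by $\pi$.

The group $\Gamma$ preserves $\alg{a}$, normalises $\so(Z)$ and commutes with $\pi$. So $\alg{a}^{(2)}$ is graded by $\Gamma$-degree. The diagonal matrices have $\Gamma$-degree $12\,\triangle\,23\,\triangle\,34=14$. It follows that $\alg{a}^{(2)}$ contains a non-zero element $A'$ of $\Gamma$-degree $14$.

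Regard $A'$ as an element of $\fq^{\otimes3}$ and expand it in the basis of triples of edges. Tensors with at most one factor in $Z$ have spin at most one. So each triple that occurs contains two edges $f_i,f_j$, and its third edge must be $f_i\,\triangle\,f_j\,\triangle\,14$. If $i=j$, this is the pair $14$, which is not an edge. If $i\ne j$, it is the remaining edge of the path. Thus $A'\in Z^{\otimes3}$, so $A'$ is a non-zero element of $\mathcal S$. Since $\mathcal S$ is irreducible, $\mathcal S\subseteq\alg{a}$.
\end{proof}

\subsection{Only the stress tensor survives}

\begin{prop}\label{prop:trans}
Let $N$ be a prime node, put $Q=\fq_N$ and let $A$ be as in \eqref{eq:A}. Define $\tau_m\in\mathcal P(Q)$ by $\bigl(v(z),v(z)\bigr)=\sum_m\tau_mz^m$. If $F\in\mathcal P(Q)$ is annihilated by $Y_A$ and by all $\xi_B$ with $B\in\so(Q)$, then $F\in\CC[\tau_0,\tau_1,\dots]$.
\end{prop}
\begin{proof}
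Choose $m$ so that $F$ is a function on the jet space $Q[z]/(z^{m+1})$. By \eqref{eq:xiY}, $Y_A$ and the $\xi_B$ are vector fields on this space. Let $\alg{m}$ be the Lie algebra that they generate. Its elements are tangent to the fibres of $\tau=(\tau_0,\dots,\tau_m)$.

Let $p$ be the constant jet $v(z)=f_1$, and let $\alg{m}(p)$ be the space of values at $p$ of the elements of $\alg{m}$. If an element of $\alg{m}$ vanishes at $p$, then its linearisation at $p$ preserves $\alg{m}(p)$. The fields $\xi_B$ thus show that $\alg{m}(p)$ contains the orthogonal complement $f_1^\perp\subset Q$ and is stable under $\so(f_1^\perp)$. The field $Y_A$ vanishes at $p$, because $A(f_1)f_1=0$. Its linearisation is
\[
w(z)\longmapsto z\,A(f_1)w(z)+A\Bigl(\int_0^zw(y)\,dy\Bigr)f_1 ,
\]
which sends $z^jf_3$ to $\pm z^{j+1}f_2$. As $f_2$ generates the $\so(f_1^\perp)$-module $f_1^\perp$, induction gives $z^jf_1^\perp\subseteq\alg{m}(p)$ for all $j\le m$. In other words, $\alg{m}(p)=\ker d\tau_p$.

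The map $\tau$ is a submersion wherever $\tau_0\ne0$. So $\alg{m}$ spans $\ker d\tau$ near $p$. Hence $dF\wedge d\tau_0\wedge\dots\wedge d\tau_m$ vanishes near $p$, and therefore identically. Each fibre of $\tau$ with $\tau_0\neq0$ is an iterated affine bundle over a smooth affine quadric in $Q$, and is connected because $\dim Q\ge3$. It follows that $F$ is constant on these fibres.

Finally, choose isotropic vectors $n_\pm\in Q$ with $(n_+,n_-)=1$. Then $s(\tau)=n_++\frac12\sum_j\tau_jz^j\,n_-$ is a polynomial section of $\tau$. We have $F=F\circ s\circ\tau$ on a dense set, hence everywhere.
\end{proof}

The $\tau_m$ are algebraically independent and $\tau_m$ has weight $m+2$. Moreover, $\mathcal P(\fq)=\bigotimes_N\mathcal P(\fq_N)$, and each derivation supplied by Propositions~\ref{prop:k} and \ref{prop:hook} for a node $N$ acts on the factor $\mathcal P(\fq_N)$ alone. Combining this with Propositions~\ref{prop:bound} and \ref{prop:trans}, we arrive at the desired bound.

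\begin{cor}\label{cor:upper}
For generic $k$,
\[
\ch\VOA{C}_G\le\prod_{N\text{ series}}\ch\mathcal P(\fq_N)^{\fl_N}\cdot\prod_{N\text{ prime}}\ \prod_{m\ge2}\frac1{1-q^m}.
\]
\end{cor}

\section{The commutants}\label{sec:main}

It remains to construct enough elements of $\VOA{C}_G$. Any two nodes are disjoint, or one lies within a part of the other. Hence the algebras $\VOA{D}_N$ commute with one another. Applying Lemma~\ref{lem:GKO} recursively, we obtain an embedding
\begin{equation}\label{eq:embed}
\bigotimes_N\VOA{D}_N\hookrightarrow\VOA{V}.
\end{equation}

\begin{lemma}\label{lem:split}
For every node $N$, the vectors $\omega_{G_N}$ and $\omega_{\Gb_N}$ lie in $\VOA{D}_N$, and their sum is its conformal vector. Moreover, $\omega_G=\sum_N\omega_{G_N}$ and $\omega_{\Gb}=\sum_N\omega_{\Gb_N}$.
\end{lemma}
\begin{proof}
For distinct parts $N_i$ and $N_j$, the GKO vector
\[
y_{ij}=\sigma(N_i\cup N_j)-\sigma(N_i)-\sigma(N_j)
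\]
lies in the subalgebra $\mathcal B=\VOA{D}_N\cap\VOA{V}_2^\Gamma$ of $\VOA{V}_2^\Gamma$. Conversely, an element of $\mathcal B$ is invariant under $\fl_N$ and $\Gamma$. It is thus invariant under the orthogonal groups of the parts, in particular under the permutations of each part. It is therefore a linear combination of the $y_{ij}$ and the $\sigma(N_i)$. No non-zero combination of the $\sigma(N_i)$ lies in $\VOA{D}_N$, so the $y_{ij}$ span $\mathcal B$.

The $y_{ij}$ have coefficients in $\QQ(t)\cap\CC[[t]]$, and their constant terms are linearly independent orthogonal idempotents. Their $\CC[[t]]$-span is therefore closed under the product. As in Proposition~\ref{prop:HO}, any sum of distinct constant terms lifts to an idempotent in this span. Since the parts are autonomous, $\sum_{a\in G_N}x_a$ and $\sum_{a\in\Gb_N}x_a$ are such sums. By uniqueness, their lifts are $\omega_{G_N}$ and $\omega_{\Gb_N}$, which thus lie in $\VOA{D}_N$.

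The remaining assertions also follow from uniqueness. Indeed, $\sigma(N)-\sum_i\sigma(N_i)-\omega_{G_N}$, $\sum_N\omega_{G_N}$ and $\sum_N\omega_{\Gb_N}$ are idempotents with the same constant terms as $\omega_{\Gb_N}$, $\omega_G$ and $\omega_{\Gb}$, respectively.
\end{proof}

Let $c_N$ be the central charge of $\omega_{G_N}$. For a prime node, it tends to $|G_N|\ge3$ as $k\to\infty$. For generic $k$, it is therefore not a minimal model value, and $\omega_{G_N}$ generates the universal Virasoro algebra $\Vir_{c_N}$, which is simple.

\begin{thm}\label{thm:main}
Let $G$ be any graph on $M$ and let $k$ be generic. Then \eqref{eq:embed} restricts to an isomorphism of vertex operator algebras
\[
\bigotimes_{N\text{ series}}\VOA{D}_N\otimes\bigotimes_{N\text{ prime}}\Vir_{c_N}\ \cong\ \VOA{C}_G ,
\]
where the factor $\Vir_{c_N}$ is generated by $\omega_{G_N}$.
\end{thm}
\begin{proof}
For a series node, $\Gb_N$ is empty and so $\omega_{\Gb_N}=0$. For a prime node, $\omega_{G_N}$ commutes with $\omega_{\Gb_N}$. By Lemma~\ref{lem:split}, the left-hand side therefore commutes with $\omega_{\Gb}$ and has conformal vector $\omega_G$. It is thus a conformal subalgebra of $\VOA{C}_G$. By Lemma~\ref{lem:GKO}, its character equals the upper bound of Corollary~\ref{cor:upper}.
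\end{proof}

\begin{remark}
The assumption that $|k|$ is large only serves to label the solutions of \eqref{eq:master} by graphs. Any two transcendental numbers are conjugate under an automorphism of $\CC$. The theorem therefore describes the commutants of all $\Gamma$-invariant Virasoro vectors at every transcendental level.
\end{remark}

\section{Properties of irrational cosets}\label{sec:properties}

\subsection{Virasoro pairs}

Write $c_G$ for the central charge of $\omega_G$.

\begin{cor}\label{cor:prime}
Let $k$ be generic. Both $\VOA{C}_G$ and $\VOA{C}_{\Gb}$ are generated by their conformal vectors if and only if $G$ is prime. In this case, $\Vir_{c_G}$ and $\Vir_{c_{\Gb}}$ form a commutant pair in $\VOA{V}^k(\so_n)$. The proportion of graphs on $n$ vertices for which this happens tends to $1$ as $n\to\infty$.
\end{cor}
\begin{proof}
If $G$ is prime, apply Theorem~\ref{thm:main} to $G$ and $\Gb$. If $G$ has a series or parallel node $N$, then one of the two commutants contains $\VOA{D}_N$. The invariants $(v_0,v_0)^2$, $(v_0,v_2)$ and $(v_1,v_1)$ show that $\dim(\VOA{D}_N)_4\ge3$, whereas the weight four space of a Virasoro algebra has dimension at most $2$. If $G$ has two prime nodes, then $\dim(\VOA{C}_G)_2\ge2$. This proves the equivalence.

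A given set of $s$ vertices is autonomous in a uniformly random graph with probability $2^{-(s-1)(n-s)}$, and $\sum_{s=2}^{n-1}\binom ns2^{-(s-1)(n-s)}\to0$.
\end{proof}

\subsection{Schur--Weyl duality and $C_1$-cofiniteness}

A Schur--Weyl duality for a commutant pair requires, at the least, that no simple module of the tensor product occur twice in $\VOA{V}$. Let $\VOA{M}(c,h)$ denote the Virasoro Verma module.

\begin{thm}\label{thm:SW}
Let $G$ be prime and let $k$ be generic, real and positive.
\begin{enumerate}
\item Each current $E_a$ generates a simple $\VOA{C}_G\otimes\VOA{C}_{\Gb}$-submodule of $\VOA{V}$, isomorphic to
\[
\VOA{M}(c_G,h_a)\otimes\VOA{M}(c_{\Gb},1-h_a),\qquad 0<h_a<1 .
\]
Neither factor is $C_1$-cofinite.
\item This module occurs in $\VOA{V}$ with multiplicity at least the size of the orbit of $a$ under the automorphism group of $G$. In particular, Schur--Weyl duality fails if $G$ has a non-trivial automorphism.
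\end{enumerate}
\end{thm}
\begin{proof}
The positive modes of $\omega_G$ and $\omega_{\Gb}$ annihilate $E_a(-1)\vac$, since they preserve $\Gamma$-degrees. By the formula for $(x_b)_{(1)}$ in Section~\ref{sec:master}, this vector is an eigenvector of $(\omega_G)_{(1)}$ with eigenvalue
\begin{equation}\label{eq:h}
h_{ij}=\lambda^G_{ij}+\frac t2\sum_{l\ne i,j}\bigl(\lambda^G_{il}+\lambda^G_{jl}\bigr),\qquad a=\{i,j\}.
\end{equation}
Let $\delta_a$ be the number of vertices outside $a$ that are adjacent to exactly one element of $a$. It is positive, because $a$ is not autonomous. If $a$ is a non-edge whose elements have $\nu$ common neighbours, then \eqref{eq:master} gives $\lambda_a^G=-\nu t+O(t^2)$, whence $h_a=\frac12\delta_at+O(t^2)$. Exchanging $G$ and $\Gb$ gives $h_a=1-\frac12\delta_at+O(t^2)$ for an edge. Thus $0<h_a<1$.

Both central charges exceed $1$, and $\VOA{M}(c,h)$ is simple for $c>1$ and $h>0$ \cite{KR}. This identifies the submodule. A Verma module is not $C_1$-cofinite, since the powers of $L_{-1}$ on its highest-weight vector are independent modulo $C_1$.

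Distinct currents have distinct $\Gamma$-degrees, so the submodules that they generate form a direct sum. An automorphism of $G$ fixes $\omega_G$ by Proposition~\ref{prop:HO}. Hence $h_a$ is constant on orbits. Finally, a non-trivial permutation of at least three vertices moves some pair.
\end{proof}

\subsection{Effective central charges}

Define the effective central charge of $\VOA{U}$ by
\[
\tilde c(\VOA{U})=\lim_{\beta\to0^+}\frac{6\beta}{\pi^2}\log\ch\VOA{U}\big|_{q=e^{-\beta}} .
\]
Then $\tilde c(\VOA{V})=\binom n2$ and $\tilde c(\Vir_c)=1$. Let $p_N$ be the number of pairs that belong to the node $N$, so that $\sum_Np_N=\binom n2$.

\begin{cor}\label{cor:growth}
For generic $k$,
\[
\tilde c(\VOA{V})-\tilde c(\VOA{C}_G)-\tilde c(\VOA{C}_{\Gb})=\sum_{N\text{ prime}}(p_N-2).
\]
This vanishes if and only if $G$ has no prime node, and both commutants are then tensor products of GKO cosets.
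\end{cor}
\begin{proof}
Put $d=p_N=\dim\fl_N^\perp$. The algebra $\mathcal P(\fl_N^\perp)^{\fl_N}$ lies in a differential polynomial algebra in $d$ variables. It contains $(v_i,v_i)$, for $0\le i<d$, and all their derivatives. These determine the Gram matrix of $v_0,\dots,v_{d-1}$, hence the squares of the speed and of the $d-1$ Frenet curvatures of a curve with velocity $v(z)$. As the speed and curvatures may be prescribed freely, the $d$ elements $(v_i,v_i)$ are differentially independent. Thus $\tilde c(\VOA{D}_N)=p_N$.

By Theorem~\ref{thm:main}, a series or parallel node now contributes $p_N$ to $\tilde c(\VOA{C}_G)+\tilde c(\VOA{C}_{\Gb})$, while a prime node contributes $2$. For a prime node, $p_N\ge6$.
\end{proof}

\subsection{Large integer levels}

For large positive integers $k$, the $\lambda_a^G$ are real, so the commutant of $\omega_{\Gb}$ in the unitary algebra $\VOA{L}_k(\so_n)$ is unitary.

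\begin{cor}\label{cor:integer}
Fix $G$ and $m$. For all sufficiently large integers $k$, the character of $\Com(\omega_{\Gb},\VOA{L}_k(\so_n))$ agrees up to weight $m$ with that given by Theorem~\ref{thm:main}. In particular, if $G$ is prime, then this unitary coset coincides with its Virasoro subalgebra up to weight $m$.
\end{cor}
\begin{proof}
For large $k$, the map $\VOA{V}^k(\so_n)\to\VOA{L}_k(\so_n)$ is bijective up to weight $m+1$. On the weight spaces up to $m$, the minors of $(\omega_{\Gb})_{(0)}$ are finitely many functions of $t$, meromorphic at $0$. Those that are not identically zero have no zeros in some punctured neighbourhood of $0$. So the kernel has its generic dimension for all large $k$.
\end{proof}

\subsection{Examples}

\begin{example}
The smallest prime graph is the path on four vertices. It is isomorphic to its complement. Hence $\VOA{V}^k(\so_4)=\VOA{V}^k(\alg{sl}_2)^{\otimes2}$ contains a commutant pair consisting of two copies of $\Vir_{3k/(k+2)}$. The reflection of the path shows that Schur--Weyl duality already fails here.
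\end{example}

\begin{example}
The pentagon is also prime and isomorphic to its complement. Solving \eqref{eq:master} and using \eqref{eq:h}, we find
\[
\lambda_a=\frac{k}{2(k+3)}\Bigl(1\pm\sqrt{\tfrac{k+3}{k-1}}\Bigr),\qquad h_a=\frac12\Bigl(1\pm\sqrt{\tfrac{k-1}{k+3}}\Bigr),\qquad c_G=c_{\Gb}=\frac{5k}{k+3},
\]
with the upper signs for edges. Each of the two resulting products of Verma modules occurs at least five times in $\VOA{V}^k(\so_5)$. More generally, the cycle on $n\ge5$ vertices is prime and gives multiplicities of at least $n$.
\end{example}

\begin{example}
The path on three vertices has a series node with parts of sizes $1$ and $2$, the latter being a parallel node. Here $\VOA{C}_{\Gb}$ is the rank one Heisenberg algebra $\VOA{H}$ and $\VOA{C}_G$ is its coset, the parafermion algebra of $\so_3$. This is the setting of \cite{CKLR}. If we instead replace one vertex of the path on four vertices by two adjacent vertices, then both kinds of factor appear: $\VOA{C}_G\cong\VOA{H}\otimes\Vir_{c_G-1}$ and $\VOA{C}_{\Gb}\cong\Vir_{c_{\Gb}}$.
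\end{example}

\appendix

\section{A proof of Lemma~\ref{lem:GKO}}\label{app}

The following argument is standard; compare \cite{CL}. The Lie algebra $\fl_N$ is reductive and acts semisimply on the weight spaces of $\VOA{V}(N)$. Its simple factors have irrational levels, and its centre generates a non-degenerate Heisenberg algebra. At irrational level, the Weyl modules are simple and every lower-bounded module that is locally finite for the horizontal subalgebra is a direct sum of them \cite{KL}. The corresponding statement for the centre is the Stone--von Neumann theorem. Hence
\[
\VOA{V}(N)=\bigoplus_\mu\VOA{W}(\mu)\otimes\VOA{D}^\mu,
\]
where $\mu$ runs over the finite-dimensional simple $\fl_N$-modules and $\VOA{W}(\mu)$ is the Weyl module with top space $\mu$. The summand for the trivial module is $\bigotimes_i\VOA{V}(N_i)\otimes\VOA{D}_N$, which gives the injectivity.

Grade $\VOA{W}(\mu)$ so that its top space has weight zero, and grade $\VOA{D}^\mu$ accordingly. By the Poincar\'e--Birkhoff--Witt theorem, we have
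\[
\VOA{W}(\mu)\cong\mathcal P(\fl_N)\otimes\mu,\qquad\VOA{V}(N)\cong\mathcal P(\fl_N)\otimes\mathcal P(\fl_N^\perp)
\]
as graded $\fl_N$-modules. The graded $\fl_N$-character of $\mathcal P(\fl_N)$ has constant term $1$ and may be cancelled. Thus $\mathcal P(\fl_N^\perp)\cong\bigoplus_\mu\mu\otimes\VOA{D}^\mu$, and taking invariants completes the proof.

\begin{thebibliography}{MPRST}

\bibitem[CKLR]{CKLR} T.~Creutzig, S.~Kanade, A.~R.~Linshaw and D.~Ridout, \emph{Schur--Weyl duality for Heisenberg cosets}, Transform. Groups \textbf{24} (2019); arXiv:1611.00305.

\bibitem[CL]{CL} T.~Creutzig and A.~R.~Linshaw, \emph{Cosets of affine vertex algebras inside larger structures}, J. Algebra \textbf{517} (2019); arXiv:1407.8512.

\bibitem[DLM]{DLM} C.~Dong, H.~Li and G.~Mason, \emph{Compact automorphism groups of vertex operator algebras}, Int. Math. Res. Not. (1996), 913--921.

\bibitem[FZ]{FZ} I.~B.~Frenkel and Y.~Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. \textbf{66} (1992), 123--168.

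\bibitem[Ga]{Ga} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem[GKO]{GKO} P.~Goddard, A.~Kent and D.~Olive, \emph{Virasoro algebras and coset space models}, Phys. Lett. B \textbf{152} (1985), 88--92.

\bibitem[HK]{HK} M.~B.~Halpern and E.~Kiritsis, \emph{General Virasoro construction on affine $g$}, Mod. Phys. Lett. A \textbf{4} (1989).

\bibitem[HKOC]{HKOC} M.~B.~Halpern, E.~Kiritsis, N.~A.~Obers and K.~Clubok, \emph{Irrational conformal field theory}, Phys. Rep. \textbf{265} (1996), 1--138.

\bibitem[HO]{HO} M.~B.~Halpern and N.~A.~Obers, \emph{Graph theory, $SO(n)$ current algebra and the Virasoro master equation}, Comm. Math. Phys. \textbf{138} (1991).

\bibitem[KR]{KR} V.~G.~Kac and A.~K.~Raina, \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

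\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras I}, J. Amer. Math. Soc. \textbf{6} (1993), 905--947.

\bibitem[LSS]{LSS} A.~N.~Leznov, V.~G.~Smirnov and A.~B.~Shabat, \emph{The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems}, Theoret. Math. Phys. \textbf{51} (1982).

\bibitem[Lin]{Lin} X.~Lin, \emph{Mirror extensions of rational vertex operator algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[Mc]{Mc} R.~McRae, \emph{A general mirror equivalence theorem for coset vertex operator algebras}, arXiv:2107.06577.

\bibitem[Mi]{Mi} M.~Miyamoto, \emph{Griess algebras and conformal vectors in vertex operator algebras}, J. Algebra \textbf{179} (1996), 523--548.

\bibitem[MPRST]{MPRST} A.~Yu.~Morozov, A.~M.~Perelomov, A.~A.~Rosly, M.~A.~Shifman and A.~V.~Turbiner, \emph{Quasi-exactly-solvable quantal problems: one-dimensional analogue of rational conformal field theories}, Int. J. Mod. Phys. A \textbf{5} (1990).

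\bibitem[Ri]{Ri} A.~Riesen, \emph{Associated varieties of finite-group orbifolds}, arXiv:2611.03611.

\bibitem[Se]{Se} D.~Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 191--193.

\end{thebibliography}

\end{document}
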